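\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\title{Counting order-size pairs in hypergraphs\\ with no large homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an $r$-graph with no clique or independent set of polynomial size. How many different numbers of edges must be spanned by the $m$-vertex subsets of $G$? Arnold, Gishboliner and Sudakov showed that for $r=3$ the answer is $\Omega(m^3)$. They asked for an extension to all $r$, and conjectured that the answer is asymptotic to $g_r(m)$, the largest size of an $m$-vertex iterated blow-up of an edge. We prove that for $r=3$ and all large $m$ the answer is exactly $g_3(m)+1$. We also prove that it has order $m^r$ for $r=4$, but is $O(m^{r-1})$ for every $r\geq 5$, where the conjecture therefore fails. For $r=5$ the order is $m^4$, and in general the answer is at least $m^{\Omega(\sqrt r)}$.
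\end{abstract}

\section{Introduction}

A set of vertices in an $r$-uniform hypergraph ($r$-graph) is \emph{homogeneous} if it is a clique or an independent set. A recurring theme in Ramsey theory is that a structure with no large homogeneous set has to contain a rich family of small substructures. The best known example is the conjecture of Erd\H{o}s and Hajnal \cite{EH89} that a graph with no homogeneous set of polynomial size contains every fixed graph as an induced subgraph. For $r\geq 3$ almost no individual induced subgraph is forced in this way \cite{GT}. One can still ask how many different induced subgraphs must appear, and in particular how many different \emph{order-size pairs}.

For an $r$-graph $G$, let $s(G;m)$ be the number of integers $f$ such that some $m$ vertices of $G$ span exactly $f$ edges. Let $s_r(m)$ be the largest $s$ with the following property: for some $\varepsilon>0$ and all large $n$, every $n$-vertex $r$-graph $G$ with no homogeneous set of size $n^\varepsilon$ satisfies $s(G;m)\geq s$.

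An upper bound on $s_r(m)$ comes from an older problem of Erd\H{o}s and Hajnal \cite{EH72}. Put $g_r(m)=0$ for $m<r$, and otherwise
$$
g_r(m)=\max\big(m_1\cdots m_r+g_r(m_1)+\dots+g_r(m_r)\big),
$$
where the maximum is over positive integers with $m_1+\dots+m_r=m$. Then $g_r(m)=\Theta(m^r)$. For all $m>r\geq 3$ there are $n$-vertex $r$-graphs with independence number $(\log n)^{O(1)}$ in which every $m$ vertices span at most $g_r(m)$ edges. This was proved by Conlon, Fox and Sudakov \cite{CFS} for $r=3$ and special values of $m$, by Mubayi and Razborov \cite{MR} for $r\geq 4$, and by Ascoli, He and Yu \cite{AHY} for $r=3$ and all $m$. Such $r$-graphs have no clique of size $m$, so
\begin{equation}\label{eq:upper}
s_r(m)\leq g_r(m)+1.
\end{equation}
Axenovich, Brada\v{c}, Gishboliner, Mubayi and Weber \cite{ABGMW} suggested that \eqref{eq:upper} is an equality. An example of Fox, described in \cite{AGS}, refutes this for $r\geq 4$ and $m=2r$. Arnold, Gishboliner and Sudakov then proposed an asymptotic version.

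\begin{conjecture}[\cite{AGS}]\label{conj}
For fixed $r$ we have $s_r(m)\geq(1-o(1))g_r(m)$ as $m\to\infty$.
\end{conjecture}

One of the two main theorems of \cite{AGS}, Theorem 1.4 there, states that $s_3(m)=\Omega(m^3)$. To our knowledge this is the best bound available. Our first theorem replaces it with the exact value. It proves Conjecture \ref{conj} for $r=3$, as well as the original conjecture of \cite{ABGMW} for $r=3$ and large $m$.

\begin{theorem}\label{thm:three}
For all sufficiently large $m$ we have $s_3(m)=g_3(m)+1$.
\end{theorem}

It was also asked in \cite{AGS} whether the bound $s_r(m)=\Omega(m^r)$ extends to all $r\geq 4$. Our next two theorems show that it extends to $r=4$ and to no larger $r$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\kappa>0$ such that for every fixed $r\geq 4$,
$$
s_r(m)=\Omega\big(m^{\max\{4,\,\kappa\sqrt r\}}\big).
$$
\end{theorem}

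\begin{theorem}\label{thm:upper}
For every $r\geq 5$ there are $n$-vertex $r$-graphs $G$ whose largest homogeneous set has size $n^{o(1)}$, and which satisfy
$$
s(G;m)\leq \frac2r\binom{m}{r-1}+1\qquad\text{for all } r\leq m\leq n.
$$
If $r\equiv 2\pmod 3$, then $n^{o(1)}$ can be replaced with $O(\log n)$.
\end{theorem}

Thus $s_4(m)=\Theta(m^4)$ and $s_5(m)=\Theta(m^4)$, and for every $r\geq 5$ Conjecture \ref{conj} fails by a factor of $\Omega(m)$. The example for $r=5$ is easy to describe. Take a random tournament, and let the edges of $G$ be the $5$-sets containing a cyclic triangle together with a vertex that beats all of it or loses to all of it.

Some cases remain open. We do not know whether Conjecture \ref{conj} holds for $r=4$, or whether Theorem \ref{thm:three} holds for every $m$. It would also be interesting to find the order of magnitude of $s_r(m)$ for $r\geq 6$.

\section{Proof of Theorems \ref{thm:three} and \ref{thm:lower}}

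In Section \ref{sec:prelim} we reduce both theorems to statements about hypergraphs on the leaves of trees. After an overview in Section \ref{sec:overview}, we prove them in Sections \ref{sec:three} and \ref{sec:lower}. One algebraic lemma is postponed to Section \ref{sec:poly}.

\subsection{Preliminaries}\label{sec:prelim}

Fix $q\geq 2$; in the application $q=2r$. By a \emph{tree} we mean a finite rooted tree in which every internal node has at least two children, and the edges from a node to its children have distinct labels from $[q]$. We identify a tree with its set of leaves and regard isomorphic trees as equal. The one-leaf tree is denoted by $\bullet$, and the empty tree is allowed.

Every subset $Y$ of a tree $X$ spans a tree, called the \emph{shape} of $Y$. Its nodes are the elements of $Y$ and the lowest common ancestors of pairs of them, and each edge inherits the label of the top edge of the corresponding path in $X$. A subset of shape $S$ is a \emph{copy} of $S$. Let $N_S(X)$ be the number of copies of $S$ in $X$, and let $N_j(X)$ be the vector $(N_S(X))_{|S|=j}$. We write $A\equiv_j B$ if $N_i(A)=N_i(B)$ for all $1\leq i\leq j$. We use the following ways of building trees.

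\begin{itemize}
\item A \emph{type} is an ordered pair $\sigma=(a,b)$ of distinct labels. The tree $A*_\sigma B$ is formed by attaching $A$ and $B$ to a new root by edges labeled $a$ and $b$. If one of $A,B$ is empty, it equals the other. We write $\oplus$ for $*_{(1,2)}$, and evaluate repeated products from left to right.

\item The \emph{comb} $C_k^\sigma$ is $\bullet*_\sigma\cdots*_\sigma\bullet$ with $k$ leaves, and $C_k:=C_k^{(1,2)}$. Every subset of $C^\sigma_k$ has shape $C^\sigma_i$ for some $i$. A \emph{cherry} is a tree with two leaves, and a \emph{star} is a tree whose leaves are all children of the root. Every $3$-leaf tree is a star or has the form $C_2^\sigma*_\pi\bullet$.

\item A \emph{context} $U$ is a tree with one distinguished leaf, the \emph{hole}. Its other leaves are called \emph{vertices}. Replacing the hole with a tree $A$ gives the tree $U[A]$. For a context $W$ with two holes we define $W[A,B]$ in the same way.

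\item If $T$ has leaves $1,\dots,k$ and $x\in\mathbb Z_{\geq0}^k$, then $T(x)$ is obtained by replacing each leaf $a$ with $C_{x_a}$. We put $T^{(t)}:=T(t,\dots,t)$.
\end{itemize}

\begin{fact}\label{fact}
Let $j\geq 2$, let $A\equiv_{j-1}B$, and put $v=N_j(B)-N_j(A)$.
\begin{enumerate}
\item[(a)] For every context $U$ we have $U[A]\equiv_{j-1}U[B]$ and $N_j(U[B])-N_j(U[A])=v$.
\item[(b)] For every two-hole context $W$ we have $W[A,B]\equiv_j W[B,A]$.
\item[(c)] For every $t\geq1$ we have $A^{(t)}\equiv_{j-1}B^{(t)}$ and $N_j(B^{(t)})-N_j(A^{(t)})=t^jv$.
\end{enumerate}
\end{fact}
\begin{proof}
The shape of a subset of $U[A]$ is determined by the vertices of $U$ it contains and the shape of its intersection with $A$. This gives (a), and two applications of (a) give (b). For (c), group the subsets of $A^{(t)}$ according to their projection to $A$. The contribution of a group depends only on $t$ and the shape of the projection. A projection of size $j$ comes from exactly $t^j$ subsets of size $j$, all having the same shape as the projection.
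\end{proof}

Let $K_h$ be the complete $q$-ary tree of depth $h$. It contains a copy of every tree with at most $h$ leaves. The next lemma is a standard Ramsey theorem for trees, going back to Deuber \cite{Deuber} (see also \cite{BP}). We include a proof of the version we need.

\begin{lemma}\label{lem:ramsey}
For every nonempty tree $S$ and all $h,k\geq1$ there is $H$ with the following property. For every $k$-coloring of the copies of $S$ in $K_H$, some copy of $K_h$ has all its copies of $S$ in the same color.
\end{lemma}
\begin{proof}
We use induction on $|S|$. For $|S|=1$ we can take $H=kh$. Indeed, either each subtree rooted at depth $h$ has a leaf of color $k$, and these leaves form a copy of $K_h$, or one of these subtrees misses color $k$ and we use induction on $k$.

Let $|S|>1$, and let $S_1,\dots,S_t$ be the branches of $S$ at its root. A copy of $S$ rooted at the root of $K_H$ is a tuple of copies of $S_1,\dots,S_t$ in $t$ prescribed branches of $K_H$. Given $h'$, choose $h'\ll H_1\ll\dots\ll H_t\ll H$ and pass to a copy of $K_{H_i}$ in the $i$th of these branches. For $i=t,\dots,1$, color each copy of $S_i$ by the coloring it induces on the tuples from the earlier branches, and use induction to pass to a monochromatic copy of $K_{h'}$. Now all remaining copies of $S$ rooted at the root have the same color. Repeating this inside all $q$ branches, we find (for large $H$) a copy of $K_{kh}$ in which the color of a copy of $S$ depends only on its root.

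It remains to see that if the internal nodes of $K_{h_1+\dots+h_k}$ are $k$-colored, then for some $i$ there is a copy of $K_{h_i}$ whose internal nodes all have color $i$. This is trivial if some $h_i$ is $0$. Otherwise, if the root has color $i$, apply induction in each branch with $h_i-1$ in place of $h_i$. Either some branch succeeds in another color, or the $q$ copies of $K_{h_i-1}$ together form the required copy.
\end{proof}

An \emph{$r$-rule} is a function $c$ from the $r$-leaf trees to $\{0,1\}$. It turns every tree $X$ into an $r$-graph, whose edges are the $r$-sets with a shape $S$ satisfying $c(S)=1$. The number of edges is
$$
e(X)=e_c(X)=\sum_{|S|=r}c(S)N_S(X).
$$
Let $s(c;m)$ be the number of values of $e$ on $m$-leaf trees; note that $s(1-c;m)=s(c;m)$. For given $q$ and $r$ there are finitely many rules, so implied constants may depend on the rule.

\begin{proposition}\label{prop:reduction}
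Let $m\geq r\geq3$ and $q=2r$. There is $\varepsilon>0$ such that the following holds for large $n$. For every $n$-vertex $r$-graph $G$ with no homogeneous set of size $n^\varepsilon$, there is an $r$-rule $c$ with $s(G;m)\geq s(c;m)$, which equals $1$ on the star with labels $1,\dots,r$ and $0$ on the star with labels $r+1,\dots,2r$.
\end{proposition}
\begin{proof}
We use the substitution argument of \cite{EH72,APS}. A \emph{pattern} is a finite set in which some $r$-subsets are required to be edges and some are required to be non-edges. Let $F_H$ be the pattern on $K_H$ which requires the copies of the first star to be edges and the copies of the second star to be non-edges. Put $t=\lceil n^\varepsilon\rceil$. Every $t+r\leq t^2$ vertices of $G$ contain an edge and a non-edge disjoint from it, that is, a copy of $F_1$.

Suppose that every $a$ vertices of $G$ contain a pattern $F$ of order $f$, and that every $a'$ vertices contain a pattern $F'$. Fix $x\in F$. A set of $N=a^fa'$ vertices contains at least $\binom Nf/\binom af\geq(N/a)^f$ copies of $F$. Hence some copy of $F-x$ extends to $F$ in at least $N/a^f=a'$ ways. Among the extending vertices we find a copy of $F'$, each vertex of which can play the role of $x$.

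Now $F_{H+1}$ is obtained from $F_1$ by substituting $F_H$ in this way for each of its vertices in turn. By induction, every $t^{C}$ vertices contain $F_H$, for some $C=C(H,r)$. So $G$ contains $F_H$ if $\varepsilon$ is small enough. Take $H$ large, and apply Lemma \ref{lem:ramsey} successively to all $r$-leaf trees. We get a copy of $K_m$ in which being an edge of $G$ depends only on the shape. This defines $c$, and $K_m$ contains a copy of every $m$-leaf tree.
\end{proof}

\subsection{Proof overview}\label{sec:overview}

As in \cite{AGS}, we obtain many sizes by combining operations that change the number of edges at different scales. Our operations replace one subtree with another. Call a pair of trees $(A,B)$ with $|A|=|B|$ a \emph{switch} if
$$
e(U[B])-e(U[A])=e(B)-e(A)\qquad\text{for every context }U.
$$
The right-hand side is the \emph{gain} of the switch. By Fact \ref{fact}, if $A\equiv_{r-1}B$ then $(A,B)$ is a switch, and $(A^{(t)},B^{(t)})$ is a switch with $t^r$ times its gain. A single such pair with non-zero gain therefore gives $\Omega(m^r)$ values, by writing numbers in base $2^r$.

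This leads to the following definition. A rule is \emph{$j$-determined} if $e(A)=e(B)$ whenever $A\equiv_jB$. Every $r$-rule is $r$-determined, and we want to show that a non-constant rule is not $j$-determined for small $j$. The main tool is the next lemma, which says that if $e$ is a function of $N_1,\dots,N_j$, then it is a polynomial of low degree. In weighted degrees, $N_S$ has weight $|S|$.

\begin{lemma}\label{lem:poly}
Let $1\leq j\leq r$ and let $c$ be a $j$-determined $r$-rule. There are $d_1,\dots,d_\ell\in[j]$ and integer-valued functions $\xi_1,\dots,\xi_\ell$ on trees, where $\xi_i$ is a rational polynomial of weighted degree at most $d_i$ in the counts $N_S$, such that
\begin{equation}\label{eq:poly}
e(X)=\sum_{h}\lambda_h\prod_{i=1}^\ell\binom{\xi_i(X)}{h_i}\qquad\text{for all trees }X.
\end{equation}
Here $\lambda_h\in\mathbb Z$, and the sum is over $h\in\mathbb Z_{\geq0}^\ell$ with $\sum_i d_ih_i\leq r$. In particular, $e$ is a polynomial of weighted degree at most $r$ in $N_1,\dots,N_j$.
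\end{lemma}

We then use the fact that $c$ takes only two values to rule out such polynomials. For the exact result when $r=3$ there are two cases. Either we find an induced iterated blow-up of an edge, where every size up to $g_3(m)$ occurs, or we find switches of gain $1$ or $2$ and many more than $g_3(m)$ sizes.

\subsection{Proof of Theorem \ref{thm:three}}\label{sec:three}

Write $g=g_3$. By induction $g(m)\leq m^3/24$, since
$$
(a+b+d)^3-a^3-b^3-d^3=3(a+b)(b+d)(d+a)\geq 24abd.
$$
We begin with iterated blow-ups.

\begin{lemma}\label{lem:pure}
Consider the trees which use only three given labels, and the $3$-rule whose edges are the stars. For every $m$ and $0\leq f\leq g(m)$, some such tree with $m$ leaves has exactly $f$ edges.
\end{lemma}
\begin{proof}
We use induction on $m$, the cases $m\leq2$ being trivial. Let $a+b+d=m$ with $0\leq a,b,d<m$. Attaching trees of these orders to a new root, we obtain every integer in
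$$
I(a,b,d)=\big[abd,\ abd+g(a)+g(b)+g(d)\big].
$$
One of these intervals ends at $g(m)$. So it suffices to show that if $a\geq b\geq d\geq1$, then the interval of some triple with a smaller product reaches $abd-1$. Note that $g(k)\geq k-2$ for all $k$.

If $b>d$, take $(a+1,b-1,d)$. The product drops by $d(a-b+1)\leq(b-1)(a-b+1)\leq g(a+1)$. If $b=d=1$, take the same triple; the product drops by $a\leq g(a+1)+1$. If $b=d\geq2$, take $(a,b+1,d-1)$; the product drops by $a\leq g(a)+g(b+1)+1$.
\end{proof}

For two different cherries $P=C_2^\sigma$ and $Q=C_2^\tau$, put
\begin{equation}\label{eq:T}
T_0=Q*_\tau\bullet,\qquad T_1=P*_\tau\bullet,\qquad T_2=Q*_\sigma\bullet,\qquad T_3=P*_\sigma\bullet.
\end{equation}
Then $T_k$ contains $k$ copies of $P$ and $3-k$ copies of $Q$. Also $T_0=C_3^\tau$ and $T_3=C_3^\sigma$.

\begin{lemma}\label{lem:3rule}
Every $2$-determined $3$-rule is constant.
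\end{lemma}
\begin{proof}
By Lemma \ref{lem:poly}, $c$ is an affine function of $N_2$ on $3$-leaf trees. So $c(T)=\sum_{P\in\binom T2}w(P)$ for some function $w$ on cherries. The four numbers $c(T_k)=kw(P)+(3-k)w(Q)$ lie in $\{0,1\}$, which forces $w(P)=w(Q)$. Hence $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By \eqref{eq:upper}, it suffices to show that $s(c;m)\geq g(m)+1$ for large $m$, where $c$ is a rule as in Proposition \ref{prop:reduction}. Put $\varphi(\sigma,\pi)=c(C_2^\sigma*_\pi\bullet)$. If $\varphi\equiv0$, we are done by Lemma \ref{lem:pure} with the labels $1,2,3$. If $\varphi\equiv1$, we apply that lemma to $1-c$ with the labels $4,5,6$. So assume that $\varphi$ is not constant.

\begin{claim}\label{claim:small}
Either there is a switch of gain $1$, or there is a switch of gain $2$ and there are types $\sigma,\tau$ with $c(C_3^\sigma)\neq c(C_3^\tau)$.
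\end{claim}
\begin{proof}
Switches can be reversed, and joining two switches with $\oplus$ adds their gains. So the gains form a subgroup $\Lambda$ of $\mathbb Z$. Suppose that $1\notin\Lambda$.

If $\varphi(\sigma,\pi)$ did not depend on $\sigma$, then any two trees of the same order would form a switch, and a non-edge and an edge would give gain $1$. So we can fix $\sigma,\tau$ such that $\psi(\pi):=\varphi(\sigma,\pi)-\varphi(\tau,\pi)$ is not identically zero. Let $P=C_2^\sigma$ and $Q=C_2^\tau$, and put $\alpha=(1,2)$ and $\bar\alpha=(2,1)$.

For every type $\pi$ we have $(Q*_\pi\bullet)\oplus P\equiv_2(P*_\pi\bullet)\oplus Q$, and this switch has gain $\psi(\pi)+2\psi(\alpha)-3\psi(\bar\alpha)$. Hence $\psi(\pi)-\psi(\pi')\in\Lambda$ for all $\pi,\pi'$. As $1\notin\Lambda$, the function $\psi$ takes only the values $\pm1$.

Let $f_k=c(T_k)$, with $T_k$ as in \eqref{eq:T}. For $k=1,2$ we have $T_k\oplus T_k\equiv_2T_{k-1}\oplus T_{k+1}$, with gain
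$$
f_{k-1}-2f_k+f_{k+1}-3\big(\psi(\alpha)-\psi(\bar\alpha)\big).
$$
So $f_{k-1}-2f_k+f_{k+1}\in\Lambda$. This number would be $\pm1$ if $f_{k-1}\neq f_{k+1}$, so $f_0=f_2$ and $f_1=f_3$. Finally, $f_1-f_0=\psi(\tau)\neq0$. It follows that $2\in\Lambda$ and $f_0\neq f_3$.
\end{proof}

Let $\Delta\in\{1,2\}$ be the gain given by the claim. For every $k$ there are $k$-leaf trees $X,X'$ with
\begin{equation}\label{eq:range}
|e(X)-e(X')|\geq\Delta\Big(\frac2{27}-o(1)\Big)k^3.
\end{equation}
Indeed, if $\Delta=2$ then the two combs from the claim give the difference $\binom k3$, and $\frac16>\frac4{27}$. If $\Delta=1$, choose $\sigma,\pi$ with $\varphi(\sigma,\pi)\neq c(C_3)$, and compare the homogeneous tree $C_k$ with $C^\sigma_{\lceil 2k/3\rceil}*_\pi C_{\lfloor k/3\rfloor}$.

By Lemma \ref{lem:3rule} there are trees $A\equiv_2B$ with $D:=e(B)-e(A)>0$. Let $L$ be minimal with $8^L>m^2$. Let $Z$ be the $\oplus$-sum of seven copies of $A^{(2^i)}$ for each $0\leq i<L$, and of $D$ copies of the first tree in the switch of gain $\Delta$. Then $|Z|=O(m^{2/3})$. The switch $(A^{(2^i)},B^{(2^i)})$ has gain $8^iD$. So in any tree $U[Z]$ we can increase the number of edges by $aD+b\Delta$, for any $0\leq a<8^L$ and $0\leq b\leq D$, by performing some of the switches. Every integer in $[0,m^2]$ exceeds one of these increments by at most $\Delta-1$.

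Take $X,X'$ as in \eqref{eq:range} with $k=m-|Z|$. Inside $Z\oplus X\oplus X'$, move from the set $Z\cup X$ to the set $Z\cup X'$ by exchanging one leaf at a time. All sets along the way have $m$ leaves and a shape of the form $U[Z]$, and each step changes $e$ by at most $m^2$. Only $o(m^3)$ triples meet $Z$, so the first and last values of $e$ differ by at least $\Delta(\frac2{27}-o(1))m^3$. By the previous paragraph, every integer between these two values exceeds the size of some $m$-leaf tree by at most $\Delta-1$. Therefore, for large $m$,
$$
s(c;m)\geq\Big(\frac2{27}-o(1)\Big)m^3>\frac{m^3}{24}+1\geq g(m)+1.
$$
This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The theorem follows from three lemmas.

\begin{lemma}\label{lem:values}
Let $c$ be a non-constant $r$-rule, and let $j$ be minimal such that $c$ is $j$-determined. Then $s(c;m)=\Omega(m^j)$.
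\end{lemma}

\begin{lemma}\label{lem:four}
For $r\geq4$, every $3$-determined $r$-rule is constant.
\end{lemma}

\begin{lemma}\label{lem:twins}
There is an absolute constant $C$ such that every non-constant $j$-determined $r$-rule satisfies $s(c;m)=\Omega(m^{r/(Cj)-2})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $c$ be given by Proposition \ref{prop:reduction}, and let $j$ be as in Lemma \ref{lem:values}. Then $j\geq4$ by Lemma \ref{lem:four}. Put $\kappa=(2C)^{-1/2}$. If $j\geq\kappa\sqrt r$, we are done by Lemma \ref{lem:values}. Otherwise $\kappa\sqrt r>4$ and $r/(Cj)-2\geq2\kappa\sqrt r-2\geq\kappa\sqrt r$, and we are done by Lemma \ref{lem:twins}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:values}]
Let $m$ be large. As $c$ is not constant, $j\geq2$. Choose $A\equiv_{j-1}B$ with $e(A)\neq e(B)$, and put $v=N_j(B)-N_j(A)$. Let $Z$ be the $\oplus$-sum of $2^j-1$ copies of $A^{(2^i)}$ for each $0\leq i<L$, where $L$ is maximal subject to $r|Z|+|A|\leq m$. Then $2^L=\Omega(m)$. By Fact \ref{fact}, for every $0\leq a<2^{jL}$ there is a tree $Z_a\equiv_{j-1}Z$ with $N_j(Z_a)=N_j(Z)+av$.

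We need an $m$-leaf tree containing $Z$ in which adding $v$ to $N_j$ changes $e$. Consider
$$
A\oplus Z^1\oplus\dots\oplus Z^r\oplus\bullet\oplus\dots\oplus\bullet,
$$
where $Z^1,\dots,Z^r$ are copies of $Z$ and there are $m-|A|$ single leaves. Fix disjoint sets $Y^1,\dots,Y^r$, each consisting of $|Z|$ of the single leaves. For $y\in\{0,1\}^r$, let $X_y$ be the $m$-leaf tree obtained by deleting $Y^i$ when $y_i=1$ and deleting $Z^i$ when $y_i=0$. Let $\delta(y)$ be the change in $e(X_y)$ when $A$ is replaced with $B$.

Only $r$-sets that meet $A$ or $B$ contribute to $\delta(y)$, so $\delta$ is a polynomial of degree at most $r-1$ in $y$. Hence $\sum_y(-1)^{y_1+\dots+y_r}\delta(y)=0$. On the other hand, $\delta(0)$ is a fixed polynomial in $m$ whose value at $m=|A|$ is $e(B)-e(A)\neq 0$. So $\delta(0)\neq0$ for large $m$, and thus $\delta(y)\neq0$ for some $y\neq0$.

Replace one copy of $Z$ in this $X_y$ with $Z_a$, and let $F(a)$ be the resulting number of edges. The replacement preserves $N_1,\dots,N_{j-1}$ and adds $av$ to $N_j$. By Lemma \ref{lem:poly}, $F$ is a polynomial of degree at most $r$. As $c$ is $j$-determined, $F(1)-F(0)=\delta(y)\neq0$. So $F$ takes at least $2^{jL}/r=\Omega(m^j)$ values.
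\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:four}]
Let $c$ be a $3$-determined $r$-rule. We use induction on $r$.

\paragraph{The case $r=4$.}
By Lemma \ref{lem:poly}, on $4$-leaf trees $c$ is the sum of an affine function of $N_2,N_3$ and a quadratic form in $N_2$. On such trees, constants and $N_2$ are linear functions of $N_3$. The quadratic form is a sum over pairs of $2$-subsets, and the intersecting pairs also contribute a linear function of $N_3$. Hence
\begin{equation}\label{eq:form}
c(X)=\sum_{T\in\binom X3}w(T)+\sum_{\{P,P'\}}b(P,P'),
\end{equation}
where the second sum is over the three partitions of $X$ into two pairs, $w$ is a function on $3$-leaf trees, and $b$ is a symmetric function on pairs of cherries.

Fix types $\sigma,\tau$, let $P=C_2^\sigma$ and $Q=C_2^\tau$, and put $\beta=b(P,P)-2b(P,Q)+b(Q,Q)$. By \eqref{eq:form},
$$
\beta=c(P*_\tau P)-c(P*_\tau Q)-c(Q*_\tau P)+c(Q*_\tau Q),
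$$
so $\beta$ is an integer. Next let $f_i=c(C_i^\tau*_\sigma C_{4-i}^\tau)$ for $0\leq i\leq4$. For these five trees, the first sum in \eqref{eq:form} is a polynomial of degree at most $3$ in $i$. The second sum equals $3b(Q,Q)$ for $i=0,4$, equals $3b(P,Q)$ for $i=1,3$, and equals $b(Q,Q)+2b(P,P)$ for $i=2$. Taking the fourth difference and using $f_0=f_4$, we get
$$
12\beta=6(f_2-f_0)-4(f_1-f_0)-4(f_3-f_0).
$$
The three differences all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. So the right-hand side is divisible by $12$ only if they all vanish. Thus $\beta=0$ and $f_3=f_0$.

Since $\beta=0$ for all $P,Q$, the second sum in \eqref{eq:form} is linear in $N_2$. We absorb it into the first and assume that $b=0$. Put $\gamma_\tau=c(C_4^\tau)=4w(C_3^\tau)$. The equality $f_3=f_0$ says that $w(C_3^\tau)+3w(Q*_\sigma\bullet)=\gamma_\tau$. Hence $w(C_2^\tau*_\sigma\bullet)=\gamma_\tau/4$ for all $\sigma,\tau$. This gives $c(P\oplus Q)=(\gamma_\sigma+\gamma_\tau)/2$, so all $\gamma_\tau$ are equal. Replacing $c$ with $1-c$ if necessary, we may assume that they are $0$. Then $w$ vanishes except possibly on stars. For a $3$-leaf star $T$ we have $c(T\oplus\bullet)=w(T)$ and $c(T(2,1,1))=2w(T)$, so $w(T)=0$ as well. Thus $c\equiv0$.

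\paragraph{The case $r\geq5$.}
For a context $U$ with $k$ vertices, $1\leq k\leq r-2$, define an $(r-k)$-rule by $c_U(S)=c(U[S])$. For a set $Y$ of vertices, let $U_Y$ be the context spanned by $Y$ and the hole. By inclusion--exclusion,
$$
e_{c_U}(A)=\sum_Y(-1)^{k-|Y|}e(U_Y[A]),
$$
so $c_U$ is $3$-determined. By induction, $c_U$ is constant whenever $k\leq r-4$. We extend this first to $k=r-3$ and then to $k=r-2$.

Let $U$ have $k\in\{r-3,r-2\}$ vertices, and assume that the statement holds for contexts with $k-1$ vertices. Form a two-hole context $W$ by replacing a vertex $y$ of $U$ with $\square\oplus y$, where $\square$ is the second hole. Let $U'$ be $W$ with the first hole deleted. Then $U'[S]=U''[S\oplus y]$ for a context $U''$ with $k-1$ vertices, so $c_{U'}$ is constant. Let $A\equiv_{r-k-1}B$, and let $W_Y$ be the context spanned by $Y$ and both holes. We claim that
\begin{equation}\label{eq:swap}
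\sum_Y(-1)^{k-|Y|}\big(e(W_Y[B,A])-e(W_Y[A,B])\big)=e_{c_U}(B)-e_{c_U}(A).
\end{equation}
Indeed, the left-hand side compares the numbers of edges of $W[B,A]$ and $W[A,B]$ that contain all $k$ vertices. The edges which meet both holes cancel because $A\equiv_{r-k-1}B$. Those which meet only the second hole cancel because $c_{U'}$ is constant.

If $k=r-3$, then $A\equiv_2B$, and every term on the left of \eqref{eq:swap} vanishes by Fact \ref{fact}(b). So $c_U$ is $2$-determined, and it is constant by Lemma \ref{lem:3rule}.

Now let $k=r-2$. What we have shown so far implies that every $\equiv_2$-equivalent pair is a switch. Let $A,B$ be cherries, and consider the switches $(W_Y[A,B],W_Y[B,A])$. A triple can change its shape under such a switch only if it contains one of the two cherries, and then it contains at most one vertex of $Y$. Since $k\geq2$, the alternating sum over $Y$ of the changes in $N_3$ is zero. Reverse the switches with $|Y|$ odd, and join all the switches with $\oplus$. By Fact \ref{fact}(a) we get a $\equiv_3$-equivalent pair, whose gain must be $0$. So the left-hand side of \eqref{eq:swap} vanishes, and $c_U$ is constant.

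It follows that any two trees of the same order form a switch. Assume without loss of generality that $c(C_r)=0$, and suppose that $c(T)=1$ for some $T$. Note that $c(S\oplus\bullet)=c(C_r)=0$ whenever $|S|=r-1$. For $1\leq t\leq r+1$, let $X_t=T^{(t)}\oplus\bullet\oplus\dots\oplus\bullet$ have $\ell:=r(r+1)$ leaves in total. Then $e(X_t)=e(T^{(t)})$ is a polynomial in $t$ of degree exactly $r$, while $N_2(X_t)$ and $N_3(X_t)$ have degree at most $3$. Taking the $r$th finite difference gives two lists $A_1,\dots,A_h$ and $B_1,\dots,B_h$ of $\ell$-leaf trees with the same sums of $N_2$ and of $N_3$, but with different sums of $e$. Put
$$
A=A_1\oplus\dots\oplus A_h\oplus A_h\oplus\dots\oplus A_1,
$$
and define $B$ in the same way. Then $A\equiv_3B$. Indeed, by the symmetry of the sum, each cherry $P$ in each $A_i$ gives exactly $(2h-1)\ell$ copies of $P\oplus\bullet$, and the same number of copies of $\bullet\oplus P$, whose third leaf is in another summand. Pairs and triples with at most one leaf in each summand are combs. However, $e(B)-e(A)=2\sum_i(e(B_i)-e(A_i))\neq0$, a contradiction.
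\end{proof}

For the last lemma we compute modulo primes, following an idea of von zur Gathen and Roche \cite{GR} for symmetric Boolean functions. We also use the fact that every large odd integer $N$ is a sum of three primes, each larger than $N/4$. This is a weak form of Vinogradov's theorem with almost equal summands; see, e.g., \cite{MMS}.

\begin{proof}[Proof of Lemma \ref{lem:twins}]
We may assume that $j\leq r$ and $c(C_r)=0$. Let $T$ be a tree with the smallest number $k$ of leaves such that $c(T(\alpha))=1$ for some $\alpha\in\mathbb Z_{\geq0}^k$ with $|\alpha|:=\sum_a\alpha_a=r$. We have
\begin{equation}\label{eq:blowup}
e(T(x))=\sum_{|\alpha|=r}c(T(\alpha))\prod_{a=1}^k\binom{x_a}{\alpha_a}.
\end{equation}

\begin{claim}\label{claim:prime}
If $p>j$ is prime, then moving $p$ units from one coordinate of $\alpha$ to another does not change $c(T(\alpha))$.
\end{claim}
\begin{proof}
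Let $\mathcal D$ be the ring of polynomials in $x_1,\dots,x_k$ whose derivatives of all orders at $0$ are integers. Put $f^{[h]}=f^h/h!$, with $f^{[h]}=0$ for $h<0$. If $f\in\mathcal D$ and $f(0)=0$, then $f^{[h]}\in\mathcal D$; this follows by induction from $\partial_af^{[h]}=f^{[h-1]}\partial_af$.

Apply Lemma \ref{lem:poly}. Each $\xi_i(T(x))$ is an integer-valued polynomial of degree at most $d_i$ in $x$, so its homogeneous part $f_i$ of degree $d_i$ lies in $\mathcal D$. If $d_i=1$, then $f_i$ is a multiple of $x_1+\dots+x_k$. Comparing the parts of degree $r$ in \eqref{eq:poly} and \eqref{eq:blowup}, we see that
$$
F:=\sum_{|\alpha|=r}c(T(\alpha))\prod_a x_a^{[\alpha_a]}
$$
is an integer combination of products $\prod_if_i^{[h_i]}$.

Let $E=\partial_a^p-\partial_b^p$. By the Leibniz rule, $E$ is a derivation modulo $p\mathcal D$. By the chain rule,
$$
\partial_a^pf_i^{[h]}=\sum_\Pi f_i^{[h-|\Pi|]}\prod_{B\in\Pi}\partial_a^{|B|}f_i\equiv f_i^{[h-1]}\partial_a^pf_i+f_i^{[h-p]}(\partial_af_i)^p\pmod{p\mathcal D}.
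$$
Here $\Pi$ ranges over the set partitions of $\mathbb Z/p\mathbb Z$, and the congruence holds because rotation groups all but the two trivial partitions into orbits of size $p$. The first term on the right is $0$, as $d_i<p$. If $d_i\geq2$, the second term lies in $p\mathcal D$, because $(\partial_af_i)^p=p!\,(\partial_af_i)^{[p]}$. If $d_i=1$, the second term does not depend on $a$. In both cases $Ef_i^{[h]}\in p\mathcal D$, and therefore $EF\in p\mathcal D$. This says that the two values of $c$ in the claim are congruent modulo $p$, so they are equal.
\end{proof}

Let $j'=\max\{j,j_0\}$ for a large absolute constant $j_0$, choose a prime $p\in(2j',4j']$, and put $K=2p$. Then $K\leq Cj$ with $C=8j_0$, and both $K$ and $K+1$ are sums of primes larger than $j$. Suppose that $\alpha_a\geq K$ and $\alpha_b\geq1$ for some $b\neq a$. By Claim \ref{claim:prime}, we can move $K$ units from $a$ to $b$ and then $K+1$ units back without changing $c$. Repeating this moves all units to $a$. So $c(T(\alpha))=c(C_r)=0$ whenever some $\alpha_a$ is at least $K$. It follows that $k\geq r/K\geq r/(Cj)$.

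By the minimality of $k$, every $\alpha$ with $c(T(\alpha))=1$ has all its coordinates positive. Hence \eqref{eq:blowup} shows that $r!\,e(T(x))$ is divisible by each $x_a$. There are $\Omega(m^{k-1})$ vectors $x$ with $|x|=m$ and all $x_a\geq r$, and each satisfies $0<r!\,e(T(x))\leq m^r$. A positive integer up to $m^r$ has $m^{o(1)}$ divisors, so each value comes from $m^{o(1)}$ vectors. Thus $s(c;m)\geq m^{k-1-o(1)}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:poly}}\label{sec:poly}

We embed the operation $\oplus$ in a nilpotent group and use its Mal'cev coordinates. The group theory is classical (see, e.g., \cite{Segal}), and we prove what we need.

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Take a variable $z_S$ of degree $|S|$ for every tree $S$ with $1\leq|S|\leq r$. Let $R$ be the ring of integer polynomials in these non-commuting variables, modulo the monomials of degree greater than $r$. Write $[\gamma]_d$ for the part of degree $d$ of $\gamma\in R$, and write $\gamma\sim\gamma'$ if $[\gamma]_d=[\gamma']_d$ for all $d\leq j$. The relation $\sim$ is compatible with multiplication. For a tree $X$ put
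$$
\theta(X)=1+\sum_SN_S(X)z_S.
$$
Let $M$ be the monoid and $\Gamma$ the group generated by these elements. Since $u^{-1}=\sum_{i=0}^r(1-u)^i$ for $u\in M$, the group $\Gamma$ lies in the linear span of $M$.

Let $\nu_S$ be the linear functional on $R$ which equals $1$ on the monomials $z_{S_1}\cdots z_{S_k}$ with $S_1\oplus\dots\oplus S_k=S$, and $0$ on all other monomials. Then
$$
\nu_S\big(\theta(X_1)\cdots\theta(X_k)\big)=N_S(X_1\oplus\dots\oplus X_k).
$$
Put $\lambda=\sum_{|S|=r}c(S)\nu_S$, so that $\lambda(\theta(X))=e(X)$. As $c$ is $j$-determined, $\lambda(u)=\lambda(v)$ for all $u,v\in M$ with $u\sim v$.

We extend this property to $\Gamma$. For distinct $a,b\in M$, the $2^k$ words of length $k$ in $a,b$ take only polynomially many values in $R$, since their coefficients are $O(k^r)$. So two such words coincide for large $k$. Canceling their common suffix gives $ua=vb$, that is, $ab^{-1}=u^{-1}v$, for some $u,v\in M$. Consequently every element of $\Gamma$ has the form $u^{-1}v$ with $u,v\in M$.

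Now let $\gamma,\gamma'\in\Gamma$ satisfy $\gamma\sim\gamma'$, and write $\gamma^{-1}\gamma'=u^{-1}v$. Then $u\sim v$, so $\lambda(a(v-u))=0$ for all $a\in M$. By linearity this holds for all $a\in\Gamma$. Taking $a=\gamma u^{-1}$ gives $\lambda(\gamma)=\lambda(\gamma')$.

For $1\leq d\leq j$, let $\Gamma_d$ be the subgroup of those $\gamma\in\Gamma$ with $[\gamma]_1=\dots=[\gamma]_{d-1}=0$. The map $\gamma\mapsto[\gamma]_d$ is a homomorphism from $\Gamma_d$ onto a lattice. Choose elements of $\Gamma_d$ which map to a basis of this lattice, and give them weight $d$. List all the chosen elements as $\gamma_1,\dots,\gamma_\ell$, with weights $d_1\leq\dots\leq d_\ell$. For all integers $n_1,\dots,n_\ell$, the binomial theorem gives
\begin{equation}\label{eq:binomial}
\gamma_1^{n_1}\cdots\gamma_\ell^{n_\ell}=\sum_h\binom{n_1}{h_1}\cdots\binom{n_\ell}{h_\ell}(\gamma_1-1)^{h_1}\cdots(\gamma_\ell-1)^{h_\ell}.
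\end{equation}
The term indexed by $h$ contains only monomials of degree at least $\sum_id_ih_i$.

For a tree $X$, we define integers $n_i=\xi_i(X)$ with $\theta(X)\sim\gamma_1^{n_1}\cdots\gamma_\ell^{n_\ell}$ by induction on the weight. Suppose that $\rho=\prod_{d_i<d}\gamma_i^{n_i}$ agrees with $\theta(X)$ in all degrees below $d$. Then $\rho^{-1}\theta(X)\in\Gamma_d$, so there are unique integers $n_i$, for $d_i=d$, with
$$
\sum_{d_i=d}n_i[\gamma_i]_d=[\rho^{-1}\theta(X)]_d=[\theta(X)]_d-[\rho]_d.
$$
By \eqref{eq:binomial} and induction, the coefficients on the right are polynomials of weighted degree at most $d$ in the counts $N_S(X)$. Hence so are the new $n_i$. Finally, $e(X)=\lambda(\gamma_1^{n_1}\cdots\gamma_\ell^{n_\ell})$, and applying $\lambda$ to \eqref{eq:binomial} gives \eqref{eq:poly}.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}

Call a $k$-graph \emph{paired} if every $k+1$ vertices span either $0$ or $2$ edges. Frankl and F\"uredi \cite{FF} classified the paired $3$-graphs, and their classification shows that these always have independent sets of linear size. Theorem \ref{thm:upper} rests on the fact that higher uniformities behave differently. We write $\alpha(H)$ for the independence number of $H$.

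\begin{lemma}\label{lem:paired}
For every $k\geq4$ there are $n$-vertex paired $k$-graphs $H$ with $\alpha(H)=n^{o(1)}$. If $k\equiv1\pmod3$, one can take $\alpha(H)=O(\log n)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $H$ from Lemma \ref{lem:paired} with $k=r-1$, and let the edges of $G$ be the $r$-sets that contain an edge of $H$. An independent set of $G$ with at least $r$ vertices is independent in $H$. Also, $H$ has no clique of size $r$. By Ramsey's theorem, every vertex set larger than some constant thus contains an independent $r$-set of $H$, which is a non-edge of $G$. So the cliques of $G$ have bounded size.

Every edge of $G$ contains exactly two edges of $H$. By double counting, every $m$-set $X$ satisfies
$$
e_G(X)=\frac{m-r+1}{2}\,e_H(X).
$$
So $e_G(X)$ is a multiple of $\frac{m-r+1}2$ between $0$ and $\binom mr=\frac{m-r+1}{r}\binom m{r-1}$. There are at most $\frac2r\binom m{r-1}+1$ such multiples.
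\end{proof}

It remains to prove Lemma \ref{lem:paired}. We treat $k=4,5,6$ directly and then show how to increase $k$ by $3$. For $k=4$ we use a construction of Baber, presented by Gunderson and Semeraro \cite{GS}. Its edges are the $4$-sets described in the introduction, but it is convenient to define them by signs, in the manner of Leader and Tan \cite{LT}.

\begin{lemma}[Baber]\label{lem:diamond}
There are $n$-vertex paired $4$-graphs with independence number $O(\log n)$.
\end{lemma}
\begin{proof}
Choose signs $t_{xy}=-t_{yx}\in\{\pm1\}$ uniformly and independently for all pairs of vertices. Put $\omega(x,y,z)=t_{xy}t_{yz}t_{zx}$ and
$$
\eta(x_0,x_1,x_2,x_3)=\sum_{i=0}^3(-1)^i\omega(x_0,\dots,\widehat{x_i},\dots,x_3),
$$
where the hat marks an omitted entry. Both functions are alternating. The four terms of $\eta$ have product $1$, so $\eta\in\{0,\pm4\}$. Let the edges be the $4$-sets with $\eta\neq0$.

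Given vertices $x_0,\dots,x_4$ and $i\neq l$, let $a_{il}\in\{\pm1\}$ be the term of $(-1)^i\eta(x_0,\dots,\widehat{x_i},\dots,x_4)$ in which $x_l$ is omitted. Then $a_{il}=-a_{li}$. So at most one row of this array sums to $4$, at most one row sums to $-4$, and the total is $0$. Hence the five vertices span $0$ or $2$ edges.

A $4$-set is an edge with probability at least $2^{-6}$, since $\eta\neq0$ when one vertex beats a cyclic triangle. Every $h$-set contains $\Omega(h^2)$ $4$-sets that pairwise share at most one vertex, so it is independent with probability $e^{-\Omega(h^2)}$. The union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:56}
For $k=5,6$ there are $n$-vertex paired $k$-graphs with independence number $n^{o(1)}$.
\end{lemma}
\begin{proof}
Let $L$ be minimal with $2^{L^2}\geq n$, and put $b=2^L$. We build a $k$-graph on the set $V=[b]^L$ of words, ordered lexicographically, and at the end keep any $n$ of its vertices. Let $D$ be a paired $4$-graph on $[b]$ with $\alpha(D)=O(L)$.

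For a word $u$ of length at most $L$, let $V_u\subseteq V$ be the interval of words with prefix $u$. If $u$ has length less than $L$, let $D_u$ consist of the $4$-subsets of $V_u$ whose letters following $u$ are distinct and form an edge of $D$. Then $D_u$ is paired: five words with five distinct next letters span as many edges as these letters do in $D$, five words with exactly four distinct next letters span $0$ or $2$ edges, and any other five words span none.

For $k=5$, an edge of $H_u$ is an edge of $D_u$ together with one vertex outside $V_u$. For $k=6$, it is an edge of $D_u$ together with one vertex before $V_u$ and one vertex after $V_u$. Each $H_u$ is a paired $k$-graph on $V$. Indeed, suppose that we add a vertex to an edge. If the new vertex lies in $V_u$, we get two edges because $D_u$ is paired. Otherwise it can replace exactly one of the outside vertices.

Let $H$ be the union of all $H_u$. Suppose that a set $Y$ contains edges of both $H_u$ and $H_{u'}$, where $u\neq u'$ and $u$ is not longer than $u'$. If $V_u$ and $V_{u'}$ are disjoint, then $|Y|\geq8$. Otherwise all words of $V_{u'}$ have the same letter following $u$. Then $Y$ has at least four vertices in $V_{u'}$, three in $V_u\setminus V_{u'}$ and one outside $V_u$, so again $|Y|\geq8$. As $k+1\leq7$, it follows that $H$ is paired.

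Let $X$ be a nonempty independent set of $H$, with first element $x^-$ and last element $x^+$. Call a word $u$ \emph{inner} if $V_u$ meets $X$ but contains neither $x^-$ nor $x^+$. In this case $x^-$ comes before $V_u$ and $x^+$ comes after it. So the letters following $u$ in the words of $X\cap V_u$ form an independent set of $D$. The same applies to the extensions of $u$, whence $|X\cap V_u|\leq\alpha(D)^L$. Every element of $X\setminus\{x^-,x^+\}$ has a shortest inner prefix, which extends a prefix of $x^-$ or $x^+$ by one letter. There are at most $2Lb$ such words, so
$$
|X|\leq2+2Lb\,\alpha(D)^L=2^{O(L\log L)}=n^{o(1)}.
$$
This proves the lemma.
\end{proof}

The last ingredient is the cup product from simplicial cohomology. Let $H$ be a $k$-graph and $H'$ an $l$-graph on the same ordered set. The edges of $H\smile H'$ are the sets $x_1<\dots<x_{k+l-1}$ with $\{x_1,\dots,x_k\}\in H$ and $\{x_k,\dots,x_{k+l-1}\}\in H'$.

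\begin{lemma}\label{lem:cup}
If $H$ and $H'$ are paired, then so is $H\smile H'$. Moreover, $\alpha(H\smile H')\leq\alpha(H)+\alpha(H')$.
\end{lemma}
\begin{proof}
Let $x_1<\dots<x_{k+l}$. Let $a,a'\in\{0,1\}$ indicate whether $\{x_1,\dots,x_k\}\in H$ and whether $\{x_{k+1},\dots,x_{k+l}\}\in H'$. Let $f$ be the number of edges of $H$ in $\{x_1,\dots,x_{k+1}\}$, and let $f'$ be the number of edges of $H'$ in $\{x_k,\dots,x_{k+l}\}$. Distinguishing whether the omitted vertex is among the first $k$ or the last $l$, we see that the $k+l$ vertices span
$$
(f-a)a'+a(f'-a')
$$
edges of $H\smile H'$. If $a=a'=1$, then $f=f'=2$ and this number is $2$. Otherwise it is $0$, $f$ or $f'$. So $H\smile H'$ is paired.

Let $X$ be independent in $H\smile H'$. No vertex of $X$ is both the last vertex of an edge of $H[X]$ and the first vertex of an edge of $H'[X]$. The vertices without the first property are independent in $H$, and those without the second are independent in $H'$.
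\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:paired}]
Lemmas \ref{lem:diamond} and \ref{lem:56} cover $k=4,5,6$. By Lemma \ref{lem:cup}, taking the product with the $4$-graph from Lemma \ref{lem:diamond} increases the uniformity by $3$ and the independence number by at most $O(\log n)$.
\end{proof}

\end{document}
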